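\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\headline}[2]{\medskip\noindent\textbf{#1} #2\par\medskip}

\title{Interdependent Bilateral Trade: One Instance for the Whole Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dobzinski, Eden, Goldner, Shaulker and Tsilivis describe an instance of bilateral
trade with interdependent values by a point $(\alpha,\beta)$ in the unit square,
which records how much of each player's value comes from their own signal. Their
main result determines where on the boundary of the square welfare can be
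approximated. We give a short proof of this result. All of the impossibilities
follow from one family of instances and two elementary inequalities on the
expected payment. The same argument settles the interior of the square, and it
determines the ratio on the two remaining edges up to a factor of two.
\end{abstract}

\section{Introduction}

In bilateral trade, a seller holds an item that a buyer may value more. A mechanism
decides whether the item changes hands and at what price. It should be incentive
compatible, individually rational and budget balanced, and it is judged by its
welfare, the expected value of the item to its final owner.

What such a mechanism can achieve depends on what the players know. With independent
private values, full efficiency is out of reach~\cite{MS83}, but a posted price gives
a constant approximation~\cite{BD21}. A constant approximation survives correlation
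between the values~\cite{DS24}. With interdependent values, each player's value also
depends on the other player's signal, and adverse selection can shut the market
down~\cite{Akerlof70,Samuelson84}. Dobzinski, Eden, Goldner, Shaulker and
Tsilivis~\cite{DEGST25} studied how well welfare can be approximated in this setting,
and their classification is the subject of this paper. More recently, Durvasula and
Roughgarden~\cite{DR26} bounded the equilibrium gains from trade of specific proposer
mechanisms in terms of the probabilities of extreme signals. Our impossibilities, like
those of~\cite{DEGST25}, concern all mechanisms.

\subsection*{The Model}

We work in the model of~\cite{DEGST25}. The buyer and the seller observe independent
signals $b$ and $s$, and their values are
\[
v_B=f_B(b)+g_B(s),\qquad v_S=f_S(s)+g_S(b).
\]
The term $f$ is the part of a value that its owner observes, and $g$ is the part that
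the other player observes. The informedness of the seller is
$\alpha=\E[f_S]/\E[v_S]$, and that of the buyer is $\beta=\E[f_B]/\E[v_B]$. We write
$R(\alpha,\beta)$ for the best approximation ratio that can be guaranteed at the point
$(\alpha,\beta)$.

\subsection*{Main Result: The Ratio at Every Point}

\headline{Informal Theorem:}{The ratio $R(\alpha,\beta)$ is $\Theta(\frac1{1-\beta})$
when $\alpha=0$, is $\Theta(\frac1\beta)$ when $\alpha=1$, and is infinite for every
other $\alpha$.}

The formal statement is Theorem~\ref{thm:main}. The table compares it
with~\cite{DEGST25}. Here $\gamma\ge1$ is the ratio of any private-values mechanism in
which the seller has a dominant strategy.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
Region & Bounds in \cite{DEGST25} & Bounds proved here\\ \hline
$0<\alpha<1$, $\beta\in\{0,1\}$ & $R=\infty$ & $R=\infty$\\
$0<\alpha<1$, $0<\beta<1$ & finite lower bounds & $R=\infty$\\
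$\alpha=0$ & $R=O(\frac1{1-\beta})$; $R=\Omega(\frac1{\sqrt{1-\beta}})$ for $\beta\ge0.9$
 & $\frac1{1-\beta}\le R\le 1+\frac1{1-\beta}$\\
$\alpha=1$ & $\frac2{3\beta}\le R\le\frac{2\gamma}\beta$ & $\frac1\beta\le R\le\frac2\beta$
\end{tabular}
\end{center}

The separate results of~\cite{DEGST25} on polynomial valuations are not part of this
classification, and we do not treat them.

\subsection*{The Approach: Bounding the Payment Twice}

Most of the work in~\cite{DEGST25} goes into two impossibility theorems, each with its
own construction (Section~4.1 with Appendix~B, and Appendix~C). Each proof extends a
discrete instance to a continuum, applies Myerson's payment identity, and estimates
the resulting sums of integrals using monotonicity of the allocation. Parameters are
then tuned for each region of the square.

We use a single construction and compare two bounds on the expected payment. The
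upper bound is a telescoping sum. The lower bound uses only that a seller with a low
signal can pretend to have a high one; two values for the seller's signal are enough.
Neither bound needs a payment identity or monotonicity of the allocation. The
remaining impossibilities follow by adding a constant to both players' values. On the
positive side, one posted price replaces the reduction to private values.

Several ingredients are borrowed. Making the two values proportional on an
equal-revenue distribution, and using constant terms to adjust informedness, are ideas
of~\cite{DEGST25}. So is the mechanism of Section~\ref{sec:left-mech}.
Lemma~\ref{lem:buyer} is the standard revenue bound for an equal-revenue buyer, a
special case of Myerson's theory~\cite{Myerson81}. Lemma~\ref{lem:seller} is a
two-type lemons argument in the spirit of~\cite{Akerlof70,Samuelson84}. Playing the
two sides against each other through the budget goes back to~\cite{MS83}. The median
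price of Section~\ref{sec:right-mech} is due to Blumrosen and Dobzinski~\cite{BD21},
and we analyze it in the style of prophet inequalities (see~\cite{BK21}). Our
contribution is the combined instance and the short route from it to the whole square.
No result from these papers is used without proof.

\subsection*{Future Work}

The exact value of $R$ remains open on two edges. Our bounds differ by an additive $1$
when $\alpha=0$ and by a factor of $2$ when $\alpha=1$.

\section{Preliminaries}

The signals $b,s$ are independent and uniform on $[0,1]$.

\begin{definition}[Information Structure]
An \emph{$(\alpha,\beta)$-information structure} consists of non-negative,
non-decreasing functions $f_B,g_B,f_S,g_S$ on $[0,1]$ such that $v_B=f_B(b)+g_B(s)$
and $v_S=f_S(s)+g_S(b)$ have positive means, $\E[f_S]=\alpha\E[v_S]$, and
$\E[f_B]=\beta\E[v_B]$. It is \emph{single-crossing} if $f_B-g_S$ and $f_S-g_B$ are
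non-decreasing.
\end{definition}

As in~\cite{DEGST25}, we read $\alpha=0$ as $f_S\equiv0$ and $\alpha=1$ as
$g_S\equiv0$.

A \emph{mechanism} maps the reported signals to a probability of trade $x\in[0,1]$ and
an integrable payment $p$ from the buyer to the seller. The interim utilities from
reporting $b'$ or $s'$ are
\begin{align}
U_B(b'\mid b)&=f_B(b)\,\E_s[x(b',s)]-\E_s[p(b',s)-x(b',s)g_B(s)],\label{eq:UB}\\
U_S(s'\mid s)&=\E_b[p(b,s')-x(b,s')g_S(b)]-f_S(s)\,\E_b[x(b,s')].\label{eq:US}
\end{align}

\begin{definition}[BIC and Interim IR]
A mechanism is \emph{Bayesian incentive compatible} (BIC) if the truthful report
maximizes \eqref{eq:UB} and \eqref{eq:US} for every signal. It is \emph{interim
individually rational} (interim IR) if the truthful report always makes them
non-negative. We call a mechanism \emph{feasible} if it has both properties.
\end{definition}

The welfare of a mechanism is $\ALG=\E[xv_B+(1-x)v_S]$. Its ratio is $\OPT/\ALG$,
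where $\OPT=\E[\max\{v_B,v_S\}]$. Formally, $R(\alpha,\beta)$ is the supremum over
$(\alpha,\beta)$-information structures of the infimum of the ratio over feasible
mechanisms.

\begin{theorem}\label{thm:main}
For every $\beta\in[0,1]$, with the convention $1/0=\infty$:
\begin{enumerate}
\item $R(\alpha,\beta)=\infty$ for every $0<\alpha<1$.
\item $\frac1\beta\le R(1,\beta)\le\frac2\beta$. The upper bound is achieved by a
mechanism in which the seller has a dominant strategy, and this mechanism has ratio at
most $3$ on single-crossing structures.
\item $\frac1{1-\beta}\le R(0,\beta)\le1+\frac1{1-\beta}$.
\end{enumerate}
For $\alpha<1$ and $\beta=1$, the ratio is unbounded even on single-crossing
structures.
\end{theorem}

The three parts are proved in Sections~\ref{sec:core}, \ref{sec:right}
and~\ref{sec:left}. They also imply the two general impossibility theorems
of~\cite[Sections~3.2 and~4]{DEGST25}, for all values of the parameters $k,m$ used
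there. The first of these is a lower bound for $\alpha>0$, $\beta<1$, and the second is
a lower bound for $\alpha<1$, $\beta>0$. They have the respective forms
\[
\frac{1/(1-\beta)}{\beta/(1-\beta)+\text{positive terms}}<\frac1\beta
\qquad\text{and}\qquad
\frac{1/\beta}{(1-\beta)/\beta+\text{positive terms}}<\frac1{1-\beta}.
\]
Theorem~\ref{thm:main} gives $R\ge\frac1\beta$ whenever $\alpha>0$, and
$R\ge\frac1{1-\beta}$ whenever $\alpha<1$.

Finally, \cite{DEGST25} asks that the values in a hard instance split into $f$ and $g$
in only one way. We arrange this by the same device as they do. Our hard instances are
defined and analyzed for signals in $(0,1]$, and all four functions are then set to
$0$ at the signal $0$. This changes no expectation and no constraint that we use. Since
$v_B(0,0)=v_S(0,0)=0$, the split into non-negative functions is then unique.

\section{A Partially Informed Seller: The Strip $0<\alpha<1$ and Two Corners}
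\label{sec:core}

This section contains our only construction. Since $\OPT\ge\E[v_B]$, the next theorem
proves the first part and the last sentence of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:core}
Suppose that $0<\alpha<1$, or that $(\alpha,\beta)$ is $(0,1)$ or $(1,0)$. For every
$\eps\in(0,1)$ there is an $(\alpha,\beta)$-information structure with $\E[v_B]=1$ in
which every feasible mechanism has $\ALG\le2\eps$. If $\beta=1$, the structure is
single-crossing.
\end{theorem}

The idea is that there is too little money to pay for trade. The part of the buyer's
value that the buyer observes has an equal-revenue distribution, so almost none of it
can be collected. The part that the seller observes is concentrated on an event of
probability $1/n$. To buy the item in that event, the mechanism must pay the seller
just as well in all other events, which multiplies the cost by $n$.

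\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $\eta=\eps\min\{\alpha,1-\alpha\}$ if $0<\alpha<1$, and let $\eta=\eps$ at the two
corners. Write $H=1+\frac12+\dots+\frac1n$, and take $n$ large enough that
\begin{equation}\label{eq:n}
n\eta\ge1+\eta\qquad\text{and}\qquad 1/H\le\eps\eta.
\end{equation}
Cut $(0,1]$ into the intervals $I_j=(1-\frac jn,\,1-\frac{j-1}n]$ for $j=1,\dots,n$, so
that $I_1$ contains the highest signals. Define
\[
u(b)=\frac{n}{jH}\quad\text{for } b\in I_j,
\qquad\qquad
w(s)=\begin{cases}n& s\in I_1,\\ 0&\text{otherwise.}\end{cases}
\]
Both functions are non-decreasing and have mean $1$. The information structure is
\[
v_B=\underbrace{\beta\,u(b)}_{f_B}+\underbrace{(1-\beta)\,w(s)}_{g_B},
\qquad
v_S=\underbrace{\eps\alpha\,w(s)}_{f_S}+\underbrace{\eps(1-\alpha)\,u(b)}_{g_S}.
\]
It is an $(\alpha,\beta)$-information structure with $\E[v_B]=1$ and $\E[v_S]=\eps$.
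For $\beta=1$, both $f_B-g_S=(1-\eps(1-\alpha))u$ and $f_S-g_B=\eps\alpha w$ are
non-decreasing. By the choice of $\eta$,
\begin{equation}\label{eq:dom}
g_S\ge\eta f_B\qquad\text{and}\qquad f_S\ge\eta g_B.
\end{equation}

Fix a feasible mechanism $(x,p)$. We use the following two bounds, whose proofs come
right after this one.

\begin{lemma}[The Buyer Pays Little]\label{lem:buyer}
$\E[p]\le\E[xg_B]+1/H$.
\end{lemma}

\begin{lemma}[The Seller Is Expensive]\label{lem:seller}
$\E[p]\ge\E[xg_S]+n\,\E[xf_S]$.
\end{lemma}

Together with \eqref{eq:dom}, the lemmas give
\[
\eta\,\E[xf_B]+n\eta\,\E[xg_B]\;\le\;\E[p]\;\le\;\E[xg_B]+1/H.
\]
Subtract $\E[xg_B]$ and apply \eqref{eq:n} to get $\eta\,\E[xv_B]\le\eps\eta$. Hence
$\ALG\le\E[xv_B]+\E[v_S]\le2\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:buyer}]
For $j\le n$ let $X_j=\E[x\mid b\in I_j]$ and $P_j=\E[p-xg_B\mid b\in I_j]$, and put
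$X_{n+1}=P_{n+1}=0$. By \eqref{eq:UB}, a buyer with a signal in $I_j$ who reports a
uniformly random signal in $I_i$ gets utility $\frac{\beta n}{jH}X_i-P_i$. The truthful
utility, averaged over $I_j$, is this expression with $i=j$. So BIC (for $j<n$) and
interim IR (for $j=n$) give
\[
P_j-P_{j+1}\le\frac{\beta n}{jH}\,(X_j-X_{j+1}).
\]
Multiply by $j/n$ and sum over $j$:
\[
\E[p-xg_B]=\frac1n\sum_{j=1}^nP_j=\sum_{j=1}^n\frac jn\,(P_j-P_{j+1})
\le\frac\beta H\sum_{j=1}^n(X_j-X_{j+1})=\frac{\beta X_1}H\le\frac1H.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:seller}]
Let $Q(s)=\E_b[p(b,s)-x(b,s)g_S(b)]$. A seller with $s\notin I_1$ has $f_S(s)=0$, so by
\eqref{eq:US} their utility from reporting $s'$ is $Q(s')$. BIC gives $Q(s)\ge Q(s')$
for all $s\notin I_1$ and $s'\in I_1$. Therefore
\[
\E[p-xg_S]=\E[Q]\ge\E[Q\mid s\in I_1]\ge\E[xf_S\mid s\in I_1]=n\,\E[xf_S].
\]
The second inequality is interim IR. The last equality holds because $f_S$ vanishes
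outside $I_1$, which has probability $1/n$.
\end{proof}

The impossibilities for the two vertical edges come from the corners, through the
following observation.

\begin{corollary}\label{cor:shift}
Add a constant $c>0$ to both $v_B$ and $v_S$ in the structure of
Theorem~\ref{thm:core}. Then every feasible mechanism has ratio at least
$\frac{1+c}{2\eps+c}$.
\end{corollary}

\begin{proof}
Let $(x,p)$ be feasible for the new values. With the old values, $(x,p-cx)$ gives each
player the same utility from every report, so it is feasible and has welfare at most
$2\eps$. Adding $c$ to both values raises the welfare of $x$ by exactly $c$, and the
new optimum is at least $1+c$.
\end{proof}

\section{A Seller Who Knows Their Value: The $(1,\beta)$ Edge}\label{sec:right}

Here $v_S=f_S(s)$. We prove the second part of Theorem~\ref{thm:main}.

\subsection{A Posted Price for the $(1,\beta)$ Edge}\label{sec:right-mech}

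\begin{theorem}\label{thm:right}
Every $(1,\beta)$-information structure has a feasible mechanism with ratio at most
$2/\beta$ in which the seller has a dominant strategy. If the structure is
single-crossing, the ratio is also at most $3$.
\end{theorem}

\begin{proof}
Let $m$ be a median of $f_S$. Let $L$ be a set of signals of probability $\frac12$ with
$f_S\le m$ on $L$ and $f_S\ge m$ outside $L$; for instance, $L=[0,\frac12]$ and
$m=f_S(\frac12)$. Put $\bar g=\E[g_B\mid s\in L]$. The mechanism trades at price $m$
exactly when $s\in L$ and $f_B(b)+\bar g\ge m$.

The seller's report only accepts or declines the price $m$, so truthfulness is dominant
and individually rational. The buyer's report chooses between the utilities $0$ and
$\frac12(f_B(b)+\bar g-m)$, and the truthful report picks the larger one. So the
mechanism is feasible. Welfare equals $\E[f_S]$ plus the two expected utilities, hence
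\[
\ALG\ge\E[f_S]+\tfrac12\,\E[(f_B-m)^+].
\]
Pointwise, $\max\{f_B,f_S\}\le(f_B-m)^++f_S+m\cdot\mathbf 1_{s\in L}$. Also
$m/2\le\E[f_S]$. Thus $M=\E[\max\{f_B,f_S\}]$ satisfies $M\le2\ALG$, and clearly
$\OPT\le M+\E[g_B]$.

For $\beta>0$ we have $\E[g_B]=\frac{1-\beta}\beta\E[f_B]\le\frac{1-\beta}\beta M$, so
$\OPT\le M/\beta\le\frac2\beta\ALG$.

In the single-crossing case, move the constant $g_B(0)$ from $g_B$ to $f_B$. This
changes neither the values nor the mechanism. Now $g_B\le f_S-f_S(0)\le f_S$, so
$\E[g_B]\le\ALG$ and $\OPT\le3\ALG$.
\end{proof}

\subsection{A Matching Impossibility for the $(1,\beta)$ Edge}

The case $\beta=0$ is in Theorem~\ref{thm:core}, and $R(1,1)\ge1$ is trivial. For
$0<\beta<1$, take the structure for the corner $(1,0)$ and add
$c=\frac\beta{1-\beta}$ to $f_B$ and $f_S$. The result is a $(1,\beta)$-information
structure. Letting $\eps\to0$ in Corollary~\ref{cor:shift} gives
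$R(1,\beta)\ge\frac{1+c}c=\frac1\beta$.

\section{A Seller Who Does Not Know Their Value: The $(0,\beta)$ Edge}\label{sec:left}

Here $v_S=g_S(b)$. We prove the third part of Theorem~\ref{thm:main}.

\subsection{A Constant Mechanism for the $(0,\beta)$ Edge}\label{sec:left-mech}

The next theorem and its mechanism are from~\cite{DEGST25}. We include the argument for
completeness.

\begin{theorem}\label{thm:left}
For $\beta<1$, every $(0,\beta)$-information structure has a feasible mechanism with
ratio at most $1+\frac1{1-\beta}$.
\end{theorem}

\begin{proof}
We use $\OPT\le\E[v_B]+\E[v_S]$. If $\E[v_S]>\E[g_B]=(1-\beta)\E[v_B]$, never trade.
The ratio is then at most $1+\frac1{1-\beta}$. Otherwise, always trade at price
$\E[g_B]$. Reports are ignored, and the interim utilities are $f_B(b)\ge0$ and
$\E[g_B]-\E[v_S]\ge0$, so this is feasible. The welfare is $\E[v_B]\ge\E[v_S]$, and the
ratio is at most $2$.
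\end{proof}

\subsection{A Matching Impossibility for the $(0,\beta)$ Edge}

The case $\beta=1$ is in Theorem~\ref{thm:core}, and $R(0,0)\ge1$ is trivial. For
$0<\beta<1$, take the structure for the corner $(0,1)$ and add
$c=\frac{1-\beta}\beta$ to $g_B$ and $g_S$. The result is a $(0,\beta)$-information
structure. Letting $\eps\to0$ in Corollary~\ref{cor:shift} gives
$R(0,\beta)\ge\frac{1+c}c=\frac1{1-\beta}$. This completes the proof of
Theorem~\ref{thm:main}.

\end{document}
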